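\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avp}[1]{\langle #1\rangle_{\rm p}}
\newcommand{\T}{^{\rm T}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{Minimax rates and the oracle property in nonparametric covariate-adjusted regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regression curve is to be estimated from a covariate and a response that have each been multiplied by an unknown function of an observed confounder. We find the minimax exponent for every H\"older smoothness $s\ge1$ of the curve and every H\"older smoothness of the two distortions. This gives a necessary and sufficient condition for attaining the rate of an oracle who sees the undistorted data. For $s=2$ the condition is that the covariate distortion has H\"older exponent at least $1/3$, and the response distortion needs no smoothness. When the condition holds strictly, our estimator is first order equivalent to the oracle's. The upper bounds extend to distortions that vanish or change sign, and to variables with mean zero. The upper and lower bounds agree up to constants in two of three regimes, and up to a logarithmic factor in the remaining one.
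\end{abstract}

\noindent{\it Keywords:} close pairs; generated covariates; local polynomial estimator; minimax lower bound; multiplicative distortion.

\section{Introduction}

In the covariate-adjusted model of \c{S}ent\"urk and M\"uller (2005), the target is the curve $m(x)=E(Y|X=x)$, but the data are copies of $\tilde X=\varphi(U)X$, $\tilde Y=\psi(U)Y$ and $U$. The confounder $U$ is independent of $(X,Y)$, and the distortions $\varphi$ and $\psi$ are unknown. We ask how much accuracy is lost through not knowing them.

Most work on this model treats parametric curves; see, for example, Cui et al.\ (2009) and Zhang and Zhou (2020). The closest earlier work is Delaigle, Hall and Zhou (2016), referred to below as DHZ. They showed that kernel estimators computed from predictors of $(X,Y)$ attain the oracle rate $n^{-2/5}$ and, with suitable bandwidths, the oracle limit law. Their Theorems 4.1 and 4.2 require $\varphi$ and $\psi$ to be positive and twice differentiable, $U$ to have a smooth positive density, and $X$ and the errors to have exponential moments. Their Theorem 4.3 allows zeros of $\varphi$ if $EX$ and $EY$ are nonzero, at the price of a larger variance. For sign changes combined with zero means they proposed a method and left its theory open. We know of no later result that removes these restrictions or gives a lower bound reflecting the distortions.

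Related questions arise in other models. Efromovich (2005) obtained oracle rates for a regression error density when the nuisance functions are differentiable. Regression on an estimated covariate is studied by Mammen et al.\ (2012) and Wu et al.\ (2026). In the latter paper the sufficient conditions for the rate $n^{-2/5}$ include a first stage error of order $o_P(n^{-3/10})$, and minimax lower bounds are left open.

Let $m$ and the density of $X$ have H\"older smoothness $s\geq1$, and let $\varphi$ and $\psi$ have H\"older exponents $\beta\in(0,1]$ and $\gamma\in[0,1]$. The value $\gamma=0$ means that $\psi$ is only measurable, positive, and bounded away from zero and infinity. We prove that the minimax exponent for estimating $m(x)$ at a point $x\neq 0$ is $\kappa=\min(\kappa_0,\kappa_1,\kappa_2)$, where
\begin{equation}\label{kappa}
\kappa_0=\frac{s}{2s+1},\qquad \kappa_1=\frac{s\beta}{2\beta+1},\qquad
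\kappa_2=\frac{2\zeta}{2\zeta+1},\qquad \zeta=\beta+\min(\beta,\gamma).
\end{equation}
Since $\beta=1$ already gives the oracle exponent $\kappa_0$, smoother distortions need no separate treatment. If $\kappa_0<\min(\kappa_1,\kappa_2)$, our estimator also has the oracle limit law. In the case $s=2$ studied by DHZ, this holds for all $\beta>1/3$ and $\gamma\ge0$, whereas for $\beta<1/3$ no estimator attains the oracle rate. The upper bounds need only finitely many moments. They cover the setting that DHZ left open, although with an estimator different from theirs.

Several ingredients are borrowed. Estimating the distortions from absolute values, discarding the observations where they are small, and reversing sign at estimated zeros are ideas of DHZ. Correcting for a small measurement error through its low order moments follows Chesher (1991); see also Evdokimov and Zeleneev (2024). Close pairs of design points are a standard tool in variance estimation (M\"uller et al., 2003; Robins et al., 2008; Shen et al., 2020; Aronow and Lopatto, 2026), where exponents of the form $\kappa_2$ are familiar. Our lower bound for $\kappa_2$ adapts the idea, used by Shen et al.\ (2020), of hiding a rough mean function in the error. To our knowledge, the logarithmic statistics in Section~\ref{sec:anchor} and the lower bound for $\kappa_1$ are new.

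Section~\ref{sec:model} sets out the model, and Section~\ref{sec:method} constructs the estimator. The results are stated in Section~\ref{sec:theory} and proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Model and data}\label{sec:model}

The sample consists of $n$ independent copies $(\tilde X_i,\tilde Y_i,U_i)$ of $(\tilde X,\tilde Y,U)$, where
\begin{equation}\label{model}
\tilde X=\varphi(U)X,\qquad \tilde Y=\psi(U)Y,\qquad E\varphi(U)=E\psi(U)=1,
\end{equation}
and $U\in[0,1]$ is independent of $(X,Y)$. We write $P_U$ for the law of $U$ and $f$ for the density of $X$. No location--scale form is imposed on $Y$ given $X$.

To determine the sign of $\varphi$, we assume that one of the following is known to hold.
\begin{itemize}
\item[(Sa)] $\varphi\ge0$.
\item[(Sb)] The law of $X$ is not symmetric about zero.
\item[(Sc)] $\varphi$ is continuously differentiable, $\varphi'\neq0$ at each zero of $\varphi$, and $U$ has a density bounded away from zero and infinity on $[0,1]$.
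\end{itemize}
We assume the same for $(\psi,Y)$, possibly with a different alternative, and call the two assumptions together Condition (S). Alternative (Sb) is weaker than the customary $EX\ne0$, and it leaves the zeros of $\varphi$ unrestricted. Alternative (Sc) corresponds to Section 3.4 of DHZ, where $|\varphi|$ has a kink at each zero. Except under (Sc), $P_U$ is arbitrary.

\begin{remark}
Condition (S) cannot simply be dropped. Suppose that $(X,Y)$ and $(-X,Y)$ have the same law and that $a=E|\varphi(U)|>1$. Replacing $(\varphi,X)$ by $(|\varphi|/a,aX)$ preserves \eqref{model} and the law of the data, but turns $m(x)$ into $m(x/a)$. For uniform $U$ and $\varphi(u)\propto(u-1/4)^3$, both distortions are twice continuously differentiable.
\end{remark}

\section{Methodology}\label{sec:method}

We split the indices into three sets $S_1,S_2,S_3$ of sizes $N$, $N$ and $n-2N$. The first is used to deal with signs, the second to estimate the distortions, and the third to estimate $m$. The size $N$, a threshold $\tau>0$ and a bandwidth $h$ are specified in Section~\ref{sec:theory}. If any quantity below is undefined, we set $\hat m=0$.

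\subsection{Statistics proportional to the distortions}\label{sec:anchor}

We first construct a statistic $T_X=T_X(U,\tilde X)$ whose mean given $U$ is, exactly or nearly, a nonzero multiple of $\varphi(U)$. Under (Sa), take $T_X=|\tilde X|$.

Under (Sb), put $t_k(z)=z(\log|z|)^k$, with $t_k(0)=0$. Let $\hat k$ be the least $k\in\{0,\dots,N\}$ for which the average of $t_k(\tilde X_i)$ over $S_1$ exceeds $N^{-1/4}$ in absolute value. Take $T_X=t_{\hat k}(\tilde X)$. The motivation is that if $EX=0$, then $E(\tilde X\log|\tilde X|\mid U)=\varphi(U)E(X\log|X|)$.

Under (Sc), divide $[0,1]$ into $\lceil N^{1/3}\rceil$ equal intervals. Call an interval low if the average of $|\tilde X_i|$, over the $i\in S_1$ with $U_i$ in it, is below $N^{-3/10}$. Split the ordered list of low intervals into groups by cutting at each gap longer than $1/\log N$, and mark the leftmost point of each group. Let $\hat\sigma(u)=(-1)^j$, where $j$ is the number of marks in $[0,u]$. Take $T_X=\hat\sigma(U)|\tilde X|$.

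The statistic $T_Y$ is obtained from $\tilde Y$ in the same way.

\subsection{Predictors}

Divide $[0,1]$ into $M$ equal cells, where $M$ is the least power of two with $M\ge N^{1/(2\beta+1)}$. Let $\bar T_X$ be the average of $T_X$ over $S_2$. On each cell, let $\hat\varphi$ be the average of $T_X$ over the observations of $S_2$ in that cell, divided by $\bar T_X$. Define $\bar T_Y$ and $\hat\psi$ likewise.

Call a cell full if it contains at least $\tau N/M$ observations of $S_2$. Let $\cU$ be the union of the full cells on which $\min(|\hat\varphi|,|\hat\psi|)\ge\tau$, and let $\cI=\{i\in S_3:U_i\in\cU\}$. We write $\av{\cdot}$ for an average over $\cI$. For $i\in\cI$, put
\[
\hat X_i=\tilde X_i/\hat\varphi(U_i)=\rho(U_i)X_i,\qquad
\hat Y_i=\tilde Y_i/\hat\psi(U_i)=R(U_i)Y_i,
\]
where $\rho=\varphi/\hat\varphi$ and $R=\psi/\hat\psi$. Given the data in $S_1\cup S_2$ and the set $\cI$, the observations in $\cI$ are independent and identically distributed. Each $U_i$ then has the law $Q=P_U(\cdot\mid\cU)$ and is independent of $(X_i,Y_i)$.

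\subsection{Moments of the prediction errors}

Let $J=\max(1,\lceil s\rceil-1)$, so that $J\le s$. Let $b=|\rho|^{1/J}$ and $V_i=|\hat X_i|^{1/J}$. The bias due to the prediction errors is governed by
\[
\mu_j=E_Q(b^j),\qquad \nu_j=E_Q(Rb^j),\qquad 0\le j\le J.
\]
To estimate these we need $v_j=E|X|^{j/J}$ and $w_j=E(|Y||X|^{j/J})$. For two of them we take
\[
\hat v_J=\frac{\av{|\hat X|}\,\bar T_X}{\av{T_X/\hat\varphi(U)}},\qquad
\hat w_0=\frac{\av{|\hat Y|}\,\bar T_Y}{\av{T_Y/\hat\psi(U)}}.
\]

The others come from pairs of observations with almost the same distortion. Divide $[0,1]$ into $M'$ equal fine cells, where $M'$ is the least power of two with $M'\ge n^{2/(2\zeta+1)}$. Since $\zeta\le2\beta$, each fine cell lies inside a cell. Within each fine cell, form disjoint pairs $(i,i')$ from the indices of $\cI$, in increasing order, leaving at most one index over. Writing $\avp{\cdot}$ for an average over all these pairs, put
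\[
A_j=\frac{\avp{V_i^j}}{\avp{V_i^{j-1}V_{i'}}},\qquad
B_j=\frac{\avp{|\hat Y_i|V_i^j}}{\avp{|\hat Y_i|V_{i'}^j}},\qquad 1\le j\le J.
\]
These estimate $v_j/(v_{j-1}v_1)$ and $w_j/(w_0v_j)$. With $B_0=1$, we therefore define, for $0\le j\le J$,
\begin{equation}\label{moments}
\hat v_j=A_1\cdots A_j\Big(\frac{\hat v_J}{A_1\cdots A_J}\Big)^{j/J},\quad
\hat w_j=B_j\hat w_0\hat v_j,\quad
\hat\mu_j=\frac{\av{V^j}}{\hat v_j},\quad
\hat\nu_j=\frac{\av{|\hat Y|V^j}}{\hat w_j}.
\end{equation}

\subsection{Corrected estimator}

Let $K$ be a kernel and $d\ge0$ a polynomial degree. Put $K_k(t)=t^kK(t)$ and $K_{k,h}(t)=h^{-1}K_k(t/h)$. Let $z_l=1+lh$ for $0\le l\le J$, and solve the Vandermonde systems
\begin{equation}\label{vander}
\sum_{l=0}^J a_lz_l^j=1/\hat\mu_j,\qquad \sum_{l=0}^J c_lz_l^j=1/\hat\nu_j,\qquad 0\le j\le J.
\end{equation}
We use these coefficients to combine slightly dilated kernel averages:
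\[
\hat F_k(x)=\sum_{l=0}^J a_l\av{K_{k,h}(z_l^J\hat X-x)},\qquad
\hat G_k(x)=\sum_{l=0}^J c_l\av{\hat YK_{k,h}(z_l^J\hat X-x)}.
\]
With $\hat{\mathbf F}=(\hat F_{j+k})_{0\le j,k\le d}$, $\hat{\mathbf G}=(\hat G_k)_{0\le k\le d}$ and $\mathbf e_1=(1,0,\dots,0)\T$, our estimator is
\begin{equation}\label{est}
\hat m(x)=\mathbf e_1\T\hat{\mathbf F}(x)^{-1}\hat{\mathbf G}(x).
\end{equation}

We compare it with the oracle estimator $\tilde m$. This is the ordinary local polynomial estimator with the same $K$, $d$ and $h$, computed from the $(X_i,Y_i)$ with $i\in\cO=\{i\le n:\varphi(U_i)\psi(U_i)\ne0\}$. These are the pairs that could be recovered if $\varphi$ and $\psi$ were known. If $p_0=P\{\varphi(U)\psi(U)\neq0\}$ equals one, $\tilde m$ uses the whole undistorted sample. The degrees $d=0$ and $d=1$ give the Nadaraya--Watson and local linear estimators.

\section{Theoretical properties}\label{sec:theory}

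For $t>0$, let $\|g\|_t$ be the H\"older norm: the sum of the suprema of $|g^{(j)}|$ for $0\le j\le\lceil t\rceil-1$, plus the H\"older constant of order $t-\lceil t\rceil+1$ of the last of these derivatives. Fix $s\ge1$, $\beta\in(0,1]$, $\gamma\in[0,1]$, $q>\max(4,s,1/\beta)$ and $L>1$. Fix also a compact interval $I$ inside a bounded open interval $I_0$. Our conditions are as follows.

\begin{itemize}
\item[(A1)] On $I_0$ we have $f\ge1/L$, $\|f\|_s\le L$, $\|m\|_s\le L$ and $E(Y^2|X=x)\le L$.
\item[(A2)] $E|X|^q+E|Y|^q\le L$ and $E|XY|\ge1/L$.
\item[(A3)] $\|\varphi\|_\beta\le L$. If $\gamma>0$, then $\|\psi\|_\gamma\le L$. If $\gamma=0$, then $\psi$ is measurable with $1/L\le\psi\le L$, and (Sa) is used for $\psi$.
\item[(A4)] $P\{\min(|\varphi(U)|,|\psi(U)|)\ge1/L\}\ge1/L$.
\item[(A5)] $K$ is Lipschitz on $\mathbb R$, vanishes outside $[-1,1]$, and integrates to one. Either $K\ge0$ and $d\ge\lceil s\rceil-1$, or $d=0$ and $\int t^jK(t)\,dt=0$ for $1\le j\le\lceil s\rceil-1$.
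\end{itemize}

The assumptions of each of Theorems 4.1--4.3 of DHZ imply (S) and (A1)--(A5), with $s=2$, $\beta=\gamma=1$ and suitable $L$ and $I_0$. Condition (A4) is a quantitative form of $p_0>0$. Let $\cP$ be the class of models \eqref{model} that satisfy (A1)--(A4) and have $\varphi,\psi\ge0$. The first two theorems give the convergence rates and the oracle property of $\hat m$.

\begin{theorem}\label{thm:rate}
Suppose that {\rm(S)} and {\rm(A1)--(A5)} hold. Take $N=\lfloor n/3\rfloor$ and $\tau=1/(4L)$.
\begin{itemize}
\item[(i)] If $h\asymp n^{-\kappa/s}$, then $\hat m(x)-m(x)=O_P(n^{-\kappa})$ for each $x\in I$.
\item[(ii)] If $h^s\asymp n^{-\kappa}+(n^{-1}\log n)^{\kappa_0}$, then $\sup_{x\in I}|\hat m(x)-m(x)|=O_P\{n^{-\kappa}+(n^{-1}\log n)^{\kappa_0}\}$.
\end{itemize}
For the estimator based on {\rm(Sa)}, both bounds hold uniformly over $\cP$.
\end{theorem}

\begin{theorem}\label{thm:oracle}
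Suppose that {\rm(S)} and {\rm(A1)--(A5)} hold and that $\kappa_2>\kappa_0$. Take $N=\lceil n/\log n\rceil$, $\tau=1/\log n$ and $h\asymp n^{-\alpha}$, where
\begin{equation}\label{alpha}
0<\alpha<\min\{\beta/(2\beta+1),\ \kappa_2/J,\ 1/(2J)\}.
\end{equation}
Then, for each $x\in I$,
\[
\hat m(x)-\tilde m(x)=o_P\{h^s+(nh)^{-1/2}\}.
\]
The optimal value $\alpha=1/(2s+1)$ satisfies \eqref{alpha} whenever $\min(\kappa_1,\kappa_2)>\kappa_0$.
\end{theorem}

For example, let $s=2$, $d=1$, $\beta>1/3$ and $\gamma\ge0$, and let $K$ be symmetric. Then $\kappa_2>\kappa_0$, and \eqref{alpha} reduces to $\alpha<\beta/(2\beta+1)$, which allows $h\asymp n^{-1/5}$. Under the usual conditions for asymptotic normality of the local linear estimator (Fan and Gijbels, 1996), we obtain
\[
\hat m(x)-m(x)=\Big\{\frac{\var(Y|X=x)\int K^2}{p_0\,nhf(x)}\Big\}^{1/2}Z_n+\frac{h^2}{2}m''(x)\int t^2K(t)\,dt+o_P\{h^2+(nh)^{-1/2}\},
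\]
where $Z_n$ is asymptotically standard normal. Thus zeros and sign changes on a set of probability zero cost nothing to first order, even when $EX=EY=0$.

The next theorem shows that the exponent $\kappa$ cannot be improved.

\begin{theorem}\label{thm:lower}
Let $x_0\in I$. Suppose that the closure of $I_0$ does not contain zero and that $L$ is sufficiently large. Put
\[
r_n=n^{-\kappa_0}+(\log n)^{-2s}\,n^{-\kappa_1}+n^{-\kappa_2}.
\]
Then there is a constant $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\check m}\ \sup_{\cP}P\{|\check m-m(x_0)|\ge c\,r_n\}\ge1/4,
\]
where the infimum is over all estimators. This remains true if $U$ is known to be uniform and $\varphi$ and $\psi$ are known to take values in $[1/2,2]$.
\end{theorem}

Solving the inequalities $\kappa_1\ge\kappa_0$ and $\kappa_2\ge\kappa_0$ gives the following consequence of Theorems~\ref{thm:rate} and~\ref{thm:lower}.

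\begin{corollary}
In the setting of Theorem~\ref{thm:lower}, $m(x_0)$ can be estimated at the oracle rate $n^{-s/(2s+1)}$ uniformly over $\cP$ if and only if
\[
\beta\ge\frac1{2s-1}\qquad\text{and}\qquad\beta+\min(\beta,\gamma)\ge\frac{s}{2s+2}.
\]
For $s=2$ this is the single condition $\beta\ge1/3$.
\end{corollary}

The two exponents $\kappa_1$ and $\kappa_2$ have different causes. The distortion $\varphi$ can be learned only to accuracy $n^{-\beta/(2\beta+1)}$, and oscillations of $m$ on a somewhat finer scale cannot be told apart from their negatives. This gives $\kappa_1$. Very rapid variation in the distortions resembles extra randomness in $(X,Y)$, and only close pairs can reveal it. This gives $\kappa_2$.

\begin{remark}
The minimax rate is exactly $n^{-\kappa}$ whenever $\kappa_1\ge\min(\kappa_0,\kappa_2)$. This includes the whole oracle region, all $\beta$ and $\gamma$ when $s\ge4$, and all $\beta$ when $s\ge2$ and $\gamma=0$. When $\kappa_1$ is strictly the smallest exponent, our bounds differ by the factor $(\log n)^{2s}$, and we have not determined the correct power of the logarithm. The tuning of $\hat m$ uses $s$, $\beta$ and $\gamma$. We do not study adaptation or numerical performance.
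\end{remark}

\section{Proofs of Theorems \ref{thm:rate} and \ref{thm:oracle}}\label{sec:upper}

The letters $c$, $C$ and $\eta$ denote positive constants that may change from line to line. We write $A\lesssim B$ for $A=O_P(\tau^{-C}B)$. The factor $\tau^{-C}$ is a constant in Theorem~\ref{thm:rate} and a power of $\log n$ in Theorem~\ref{thm:oracle}, and the four lemmas below apply to both tunings. Fix $q'$ with $\max(4,s,1/\beta)<q'<q$, and put
\[
\delta=N^{-\beta/(2\beta+1)},\qquad \delta_*=(E_Q|\rho-1|^s)^{1/s},\qquad
\epsilon_*=\max_{0\le j\le J}(|\hat\mu_j-\mu_j|+|\hat\nu_j-\nu_j|).
\]
By the Cauchy--Schwarz inequality, $(E|XY|)^2$ is at most $v_jE(Y^2|X|^{2-j/J})$ and at most $w_jE(|Y||X|^{2-j/J})$. So (A2) keeps all the $v_j$ and $w_j$ away from zero and infinity. Under (Sa), all constants and probability bounds below are uniform over $\cP$.

\begin{lemma}\label{lem:anchor}
With probability tending to one, the function $T_X$ constructed from $S_1$ satisfies, for all $u$,
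\[
E\,T_X(u,\varphi(u)X)=c_X\{\varphi(u)+e(u)\},\qquad E|T_X(u,\varphi(u)X)|^{q'}\le C.
\]
Here $c\le|c_X|\le C$, $|e|\le CN^{-3/10}\,1(|\varphi|\le CN^{-3/10})$ and $\int|e|\,dP_U\le CN^{-3/5}$. The analogous statement holds for $T_Y$.
\end{lemma}

\begin{proof}
The moment bound follows from (A2), because $\varphi$ is bounded and $q'<q$. Under (Sa), take $c_X=E|X|$ and $e=0$.

Under (Sb), let $\lambda_k=Et_k(X)$. The function $z\mapsto E(X|X|^z)$ is analytic on the strip $|{\rm Re}\,z|<1$, and its $k$th derivative at zero is $\lambda_k$. If all the $\lambda_k$ were zero, it would vanish on the imaginary axis. The finite signed measure $A\mapsto E\{X1(\log|X|\in A)\}$ would then have zero Fourier transform, and so be zero, which would make $X$ symmetric. Hence there is a least $k$ with $\lambda_k\ne0$. For $y\ne0$,
\[
Et_j(yX)=y\sum_{i=0}^j\binom ji(\log|y|)^{j-i}\lambda_i.
\]
This equals $0$ for $j<k$ and $y\lambda_k$ for $j=k$, and the same values hold for $y=0$. So $Et_j(\tilde X)=0$ for $j<k$, and $Et_k(\tilde X)=\lambda_k$. Chebyshev's inequality gives $P(\hat k=k)\to1$. Take $c_X=\lambda_k$ and $e=0$.

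Under (Sc), $\varphi$ has finitely many zeros. If there are any, $|\varphi(u)|$ is comparable to the distance from $u$ to the nearest one. Otherwise $|\varphi|$ is bounded below. With probability tending to one, each interval contains at least $cN^{2/3}$ observations. Let $\bar\varphi$ be the average of $|\varphi(U_i)|$ in an interval. Given the $U_i$, the corresponding average of $|\tilde X_i|$ has mean $\bar\varphi E|X|$ and variance at most $CN^{-2/3}(\bar\varphi+N^{-1/3})^2$. By Chebyshev's inequality and a union bound, with probability $1-O(N^{-1/3})$ every such average is within $\frac12(\bar\varphi+N^{-1/3})E|X|$ of its mean.

On this event, for large $N$, each interval containing a zero is low, and each low interval is within $CN^{-3/10}$ of a zero. So the marks correspond one to one to the zeros, each within that distance of its zero. Outside these neighbourhoods of the zeros, $\hat\sigma=\sigma_0\sgn\varphi$ for a single sign $\sigma_0$. Take $c_X=\sigma_0E|X|$ and $e=\sigma_0\hat\sigma|\varphi|-\varphi$. The bound on $\int|e|\,dP_U$ holds because $U$ has a bounded density.
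\end{proof}

From now on we condition on $S_1$ and work on the event in Lemma~\ref{lem:anchor}. Let $\psi^*=\psi$ if $\gamma>0$. If $\gamma=0$, let $\psi^*$ be the conditional mean of $\psi(U)$ given the cell containing $U$.

\begin{lemma}\label{lem:pilot}
We have $\delta_*\lesssim\delta$ and, with probability tending to one,
\begin{equation}\label{good}
\sup_{\cU}\big(|\hat\varphi-\varphi|+|\hat\psi-\psi^*|\big)\le n^{-\eta},\qquad
P_U(\cU)\ge P_U\{\min(|\varphi|,|\psi^*|)\ge2\tau\}-2\tau\ge\frac1{2L}.
\end{equation}
\end{lemma}

\begin{proof}
By Chernoff's bound, all cells of probability at least $2\tau/M$ are full, except with probability at most $M\exp\{-\tau N/(4M)\}\to0$. The other cells have total probability at most $2\tau$.

Condition on the cells occupied by the observations of $S_2$. For a full cell $D$, let $Z_D$ be the cell average of $T_X$ minus $c_XE\{(\varphi+e)(U)\mid U\in D\}$. The Marcinkiewicz--Zygmund inequality gives
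\[
E|Z_D|^{q'}\le C(\tau N/M)^{-q'/2}\le C\tau^{-q'/2}\delta^{q'}.
\]
Now $M\delta^{q'}\le 2N^{-(q'\beta-1)/(2\beta+1)}$ and $q'\beta>1$. So for small $\eta$, a union bound gives $\max_D|Z_D|\le n^{-2\eta}$ with probability tending to one. Also $\bar T_X=c_X+O_P(N^{-1/2})$, and $\varphi$ varies by at most $L\delta$ on a cell. Reducing $\eta$ if necessary, we get $|\hat\varphi-\varphi|\le n^{-\eta}/2$ on all full cells, with probability tending to one. The same argument applies to $\hat\psi-\psi^*$, since $\psi^*$ varies on a cell by at most $LM^{-\gamma}$ if $\gamma>0$, and not at all if $\gamma=0$. Together with (A4), this proves \eqref{good}.

On $\cU$ we now have $|\varphi|\ge\tau/2$, and hence $e=0$. On a cell $D\subset\cU$ it follows that $|\rho-1|\le C\tau^{-1}(|Z_D|+\delta+|\bar T_X-c_X|)$. Since $s<q'$, the sum of $P_U(D)|Z_D|^s$ over the full cells is $\lesssim\delta^s$. Hence $\delta_*\lesssim\delta$.
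\end{proof}

We now condition also on $S_2$ and $\cI$. We may assume that \eqref{good} holds and that $n_*=\#\cI\ge cn$. Then, uniformly on $\cU$,
\begin{equation}\label{ratios}
\rho\to1,\qquad R-\psi/\psi^*\to0,\qquad c\le R\le C.
\end{equation}
In particular $\rho=b^J$, and the $\mu_j$ and $\nu_j$ are bounded away from zero and infinity.

\begin{lemma}\label{lem:pairs}
We have $\epsilon_*\lesssim N^{-1/2}+n^{-\kappa_2}$.
\end{lemma}

\begin{proof}
We first count the pairs. Let the fine cells have $Q$-probabilities $p_j$ and contain $n_j$ indices of $\cI$. The number of pairs is at least $W/2$, where $W=\sum_j(n_j-1)_+$. By convexity in $p_j$,
\[
EW=\sum_j\{n_*p_j-1+(1-p_j)^{n_*}\}\ge n_*-M'+M'(1-1/M')^{n_*}\ge c\min(n,n^2/M').
\]
Deleting an observation lowers $W$ by one if its fine cell has $n_j\ge2$, and otherwise leaves $W$ unchanged. The Efron--Stein inequality therefore gives $\var W\le E\sum_jn_j1(n_j\ge2)\le2EW$. Since $EW\to\infty$, there are at least $c\min(n,n^2/M')$ pairs with probability tending to one.

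Given the fine cells occupied, the pairs are independent, and the two members of a pair are independent and identically distributed. By (A2) and \eqref{ratios}, the summands in $A_j$ and $B_j$ have bounded second moments. So each pair average differs from its conditional mean by $O_P(n^{-1/2}+M'^{1/2}/n)=O_P(n^{-1/2}+n^{-\kappa_2})$.

Let the subscript $D$ denote conditioning on a pair lying in the fine cell $D$. Then
\[
\frac{E_DV_i^j}{v_j}-\frac{E_D(V_i^{j-1}V_{i'})}{v_{j-1}v_1}=\cov_D(b^{j-1},b),\qquad
\frac{E_D(|\hat Y_i|V_i^j)}{w_j}-\frac{E_D(|\hat Y_i|V_{i'}^j)}{w_0v_j}=\cov_D(R,b^j).
\]
The four ratios are bounded away from zero and infinity. On $D$ the functions $\hat\varphi$ and $\hat\psi$ are constant. So $b$ varies on $D$ by at most $C\tau^{-1}M'^{-\beta}$, and $R$ by at most $C\tau^{-1}M'^{-\gamma}$. Both covariances are therefore at most $C\tau^{-2}M'^{-\zeta}\le C\tau^{-2}n^{-\kappa_2}$ in absolute value. Hence
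\[
|A_j-v_j/(v_{j-1}v_1)|+|B_j-w_j/(w_0v_j)|\lesssim n^{-1/2}+n^{-\kappa_2}.
\]

Because $e=0$ on $\cU$, the averages $\av{|\hat X|}$ and $\av{T_X/\hat\varphi(U)}$ have means $v_J\mu_J$ and $c_X\mu_J$. Thus $|\hat v_J-v_J|\lesssim N^{-1/2}$, and in the same way $|\hat w_0-w_0|\lesssim N^{-1/2}$. Finally, $\av{V^j}$ and $\av{|\hat Y|V^j}$ equal $v_j\mu_j$ and $w_j\nu_j$ up to $O_P(n^{-1/2})$. The formulae \eqref{moments} are smooth in their arguments and exact at the limiting values, and the lemma follows.
\end{proof}

We treat only $\hat G_k$ in what remains. The argument for $\hat F_k$ is the same, with $Y$ and $R$ replaced by $1$. Let $F_k(x)=EK_{k,h}(X-x)$ and $G_k(x)=E\{YK_{k,h}(X-x)\}$, and put
\[
H(t)=E\{YK_{k,h}(t^JX-x)\}=t^{-J}\int K_k(y)\,(mf)\{t^{-J}(x+hy)\}\,dy.
\]
By (A1), $\|H\|_s\le C$ on a fixed neighbourhood of $t=1$, uniformly in $x\in I$ and small $h$. We can write
\begin{equation}\label{dec}
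\hat G_k(x)-G_k(x)=\Big[\sum_lc_lE_Q\{RH(z_lb)\}-H(1)\Big]+\sum_lc_l\,\xi_l(x),
\end{equation}
where $\xi_l(x)$ is the average $\av{\hat YK_{k,h}(z_l^J\hat X-x)}$ minus its conditional mean. The next lemma is deterministic, so it does not matter that the $c_l$ and $\xi_l$ are dependent.

\begin{lemma}\label{lem:bias}
Let $\omega=\delta_*/h+\epsilon_*/h^J$ and suppose that $\omega\le C_0$. For large $n$, and with $C$ depending on $C_0$,
\[
|c_0-1/\nu_0|+\sum_{l\ge1}|c_l|\le C\omega,
\]
and the bracket in \eqref{dec} is at most $C(\epsilon_*+\delta_*^s+\omega h^s)$ in absolute value, uniformly in $x\in I$.
\end{lemma}

\begin{proof}
For a polynomial $p$ of degree at most $J$, let $\Lambda p=\sum_lc_lp(z_l)$. By \eqref{vander}, $\Lambda(t^j)=1/\hat\nu_j$. So $\Lambda\{(t-1)^j\}$ is the $j$th forward difference at zero of the sequence $1/\hat\nu_i$.

Put $\nu(y)=E_Q(Rb^y)$ for $y\in[0,J]$. Then $\nu\ge c$, and $|\nu^{(j)}|\le CE_Q|\log b|^j\le C\delta_*^j$ for $j\le J$, because $J\le s$. By the chain rule, $|(1/\nu)^{(j)}|\le C\delta_*^j$. Hence
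\[
|\Lambda\{(t-1)^j\}|\le C(\delta_*^j+\epsilon_*),\qquad 1\le j\le J.
\]
The Lagrange polynomial of the node $z_l$ has the form $1(l=0)+\sum_{j=1}^J\alpha_{lj}h^{-j}(t-1)^j$, where the $\alpha_{lj}$ do not depend on $h$. Applying $\Lambda$ to it gives $c_l$, and this proves the first claim.

Let $p$ be the Taylor polynomial of $H$ at $1$, of degree $\lceil s\rceil-1\le J$. Write $p(t)=\sum_j\pi_jt^j$. The $\pi_j$ are bounded, and
\[
\sum_lc_lE_Q\{Rp(z_lb)\}=\sum_j\pi_j\nu_j/\hat\nu_j=H(1)+O(\epsilon_*).
\]
Since $|H(t)-p(t)|\le C|t-1|^s$, the remainder contributes at most $C\sum_l|c_l|\{(lh)^s+\delta_*^s\}\le C(\delta_*^s+\omega h^s)$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:rate}.}
In both parts, $\delta=O(h)$ and $n^{-1/2}+n^{-\kappa_2}=O(h^s)=O(h^J)$. By Lemmas~\ref{lem:pilot}--\ref{lem:bias}, $\omega$ and the $c_l$ are $O_P(1)$, and the bracket in \eqref{dec} is $O_P(h^s)$ uniformly in $x$.

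For large $n$ and given $U$, the inequality $|z_l^J\rho(U)X-x|\le h$ confines $X$ to a subinterval of $I_0$ of length at most $3h$. By (A1), the summands of $\xi_l(x)$ then have second moment at most $C/h$. Thus
\begin{equation}\label{xi}
\xi_l(x)=O_P\{(nh)^{-1/2}\},
\end{equation}
which is $O_P(h^s)$ in part (i).

For part (ii), note that $h\ge cn^{-1/3}$, and replace $Y_i$ by $Y_i1(|Y_i|\le n^{3/10})$. Since $EY^4\le C$, this changes no observation, with probability $1-O(n^{-1/5})$. It changes the mean of a summand by at most $Ch^{-1}n^{-9/10}=O(n^{-1/2})$. The new summands are bounded by $Cn^{3/10}/h$ and are Lipschitz in $x$ with constant $Cn^{3/10}/h^2$. As $n^{3/5}\log n=o(nh)$, Bernstein's inequality on a grid of mesh $n^{-3}$ gives $\sup_I|\xi_l|=O_P[\{\log n/(nh)\}^{1/2}]=O_P(h^s)$.

So $\hat{\mathbf F}-\mathbf F$ and $\hat{\mathbf G}-\mathbf G$ are $O_P(h^s)$, pointwise in (i) and uniformly in (ii), where $\mathbf F=(F_{j+k})$ and $\mathbf G=(G_k)$. Uniformly on $I$, $\mathbf F(x)=f(x)\Gamma+o(1)$, and the matrix $\Gamma=(\int K_{j+k})$ is invertible by (A5). It remains to check that $\mathbf e_1\T\mathbf F^{-1}\mathbf G=m(x)+O(h^s)$. In the first case of (A5), this holds because the Taylor polynomial of $m$ at $x$ is reproduced exactly. In the second, it holds because $F_0=f+O(h^s)$ and $G_0=mf+O(h^s)$. \qed

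\medskip
\noindent{\it Proof of Theorem~\ref{thm:oracle}.}
Put $u_n=h^s+(nh)^{-1/2}$, so that $u_n\ge cn^{-\kappa_0}$. The inequalities \eqref{alpha} and $\kappa_0<\min(\kappa_2,1/2)$ are strict, so they absorb powers of $\log n$. Lemmas~\ref{lem:pilot} and~\ref{lem:pairs} therefore give $\omega=o_P(1)$ and $\epsilon_*+\delta_*^s=o_P(u_n)$. By \eqref{dec}, \eqref{xi} and Lemma~\ref{lem:bias},
\begin{equation}\label{lin}
\hat G_k(x)-G_k(x)=\xi_0(x)/\nu_0+o_P(u_n).
\end{equation}

Next, $E_Q(R-1)^2\to0$. For $\gamma>0$ this is immediate from \eqref{ratios}. For $\gamma=0$ we also use that $\psi^*\to\psi$ in $L^2(P_U)$, by martingale convergence along the dyadic partitions. In particular $\nu_0\to1$. Let $W_i=Y_iK_{k,h}(X_i-x)-G_k(x)$. Since $K_k$ is bounded and Lipschitz, the centred average $\xi_0(x)/\nu_0-\av W$ has conditional variance at most
\[
\frac C{nh}\Big[E_Q(R/\nu_0-1)^2+E_Q\min\{1,(\rho-1)^2/h^2\}\Big]
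\le\frac C{nh}\{o(1)+\delta_*/h\}.
\]
So we may replace $\xi_0(x)/\nu_0$ by $\av W$ in \eqref{lin}.

By \eqref{good}, $\cI\subset\cO$ and $P_U(\cU)\to p_0$. Hence $\#(\cO\setminus\cI)=o_P(n)$. Because $U$ is independent of $(X,Y)$, the sum of the $W_i$ over $\cO\cap(S_1\cup S_2)$ has unconditional mean zero and variance $O(N/h)$. Given $S_1$, $S_2$ and all the $U_i$, the sum over $(\cO\cap S_3)\setminus\cI$ has mean zero and variance $o_P(n/h)$. So $\av W$ differs from the average of the $W_i$ over $\cO$ by $o_P\{(nh)^{-1/2}\}$.

Each entry of $\hat{\mathbf F}$ and $\hat{\mathbf G}$ is thus within $o_P(u_n)$ of the corresponding oracle average. The map in \eqref{est} is Lipschitz near their common limit, and the theorem follows. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Symbols defined in this section are local to it. We take $U$ uniform and, by changing the sign of $X$ if necessary, $x_0>0$. It suffices to prove the bound for each term of $r_n$ separately.

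We use the method of two fuzzy hypotheses (Tsybakov, 2009) in the following form. Take two priors on models, each giving probability $1-o(1)$ to $\cP$. Suppose that, for some numbers $t_n$ and $g_n$ and with probability $1-o(1)$, we have $m(x_0)\ge t_n+g_n$ under one prior and $m(x_0)\le t_n-g_n$ under the other. Suppose also that the two marginal laws of the data are within $1/2+o(1)$ in total variation. The test that compares $\check m$ with $t_n$ then has error probabilities summing to at least $1/2-o(1)$. Hence $\sup_{\cP}P\{|\check m-m(x_0)|\ge g_n\}\ge1/4-o(1)$.

The term $n^{-\kappa_0}$ is classical. Take $\varphi=\psi=1$, a lognormal $X$ and standard normal errors. Compare $m=0$ with a smooth bump at $x_0$ of width $h=n^{-1/(2s+1)}$ and height $\epsilon h^s$. The Kullback--Leibler divergence is at most $C\epsilon^2$, so a small constant $\epsilon$ suffices.

\subsection{The exponent $\kappa_1$}

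{\it Step 1. The priors.}
Let $\ell=\log n$, $M=\lceil n^{1/(2\beta+1)}\rceil$, $w=1/M$, $\delta=w^\beta$ and $h=\delta/\ell^2$. Then $nw\le\delta^{-2}$ and $h^s\asymp\ell^{-2s}n^{-\kappa_1}$. The knots $0,w,\dots,1$ divide $[0,1]$ into $M$ cells. Let $B=(B_0,\dots,B_M)\T$ be the piecewise linear hat functions at these knots, so that $\sum_jB_j=1$. Let $a=\theta\T B$, where the $\theta_j$ are independent $N\{0,\delta^2/(4\ell)\}$, and let $C_\varphi=\int_0^1e^a$. For $\sigma=\pm1$, put
\[
\varphi=e^a/C_\varphi,\qquad\psi=1,\qquad X=C_\varphi x_0e^{\xi},\qquad Y=\sigma h^s\cos(\xi/h)+Z,
\]
where $\xi$ and $Z$ are independent standard normal variables.

With probability tending to one, $\max_j|\theta_j|\le\delta$. Then $|a|\le\delta$ and $|a(u)-a(u')|\le2|u-u'|^\beta$. The curve $m(x)=\sigma h^s\cos[h^{-1}\log\{x/(C_\varphi x_0)\}]$ has bounded norm $\|m\|_s$ on $I_0$. So the model belongs to $\cP$ if $L$ is large. Moreover,
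\[
\log C_\varphi=\int_0^1a+O(\delta^2)=O_P(\delta w^{1/2}+\delta^2)=o_P(h).
\]
Hence $m(x_0)=\sigma h^s\{1+o_P(1)\}$. We show that the total variation distance between the laws of the data for $\sigma=1$ and $\sigma=-1$ tends to zero.

The variables $U_i$ and $A_i=\log(\tilde X_i/x_0)=a(U_i)+\xi_i$ have the same joint law for both signs, and we condition on them. By Chernoff's bound, we may assume that no cell contains more than $2nw$ of the $U_i$. Conditionally, $\theta$ is Gaussian with precision matrix
\[
\Pi=4\ell\delta^{-2}\,{\rm Id}+\sum_{i=1}^nB(U_i)B(U_i)\T.
\]
Given also $\theta$, the response vectors of the cells are independent. That of cell $j$ is $N(\sigma\mu_j,{\rm Id})$, where $\mu_j$ has entries $h^s\cos[\{A_i-a(U_i)\}/h]$. It depends on $\theta$ only through the two knots of the cell. Since $s\ge1$, we have $|\mu_j|^2\le2nwh^2\le2\ell^{-4}$.

\medskip\noindent
{\it Step 2. Erasing cells.}
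Adjacent cells share a knot, and we use the weakness of the signal to break this chain. Let $g_\mu$ be the $N(\mu,{\rm Id})$ density, and let $q_\mu$ be the density proportional to $(g_\mu-g_0/2)_+$. Put $e_\mu=\int(g_0/2-g_\mu)_+$. Then $\int(g_\mu-g_0/2)_+=1/2+e_\mu$, so $g_\mu$ and $(g_0+q_\mu)/2$ are within $e_\mu$ in total variation. For $|\mu|^2\le2\ell^{-4}$,
\[
e_\mu\le P(|\mu|Z-|\mu|^2/2<-\log2)\le\exp(-c\ell^4).
\]
At a total cost of at most $M\exp(-c\ell^4)\to0$, we may therefore generate the responses as follows. Toss an independent fair coin for each cell. According to the result, either draw its responses from $g_0$, or call the cell active and draw them from $q_{\sigma\mu_j}$.

Revealing the coins can only increase the total variation distance, so we condition on them. A run is a maximal sequence of consecutive active cells. Except with probability at most $M2^{-2\ell}\to0$, no run has more than $2\ell$ cells. Different runs have no knot in common.

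\medskip\noindent
{\it Step 3. Changing the sign on one run.}
Allow each run to have its own sign $\sigma$, and change these signs one at a time. Fix a run and let $v$ be the indicator vector of its knots. Adding $\pi hv$ to $\theta$ adds $\pi h$ to $a$ throughout the run. This reverses every $\mu_j$ in the run and affects no other active cell.

Write $\theta=\theta'+tv$, where $t=v\T\Pi\theta/(v\T\Pi v)$. The variable $t$ is normal and uncorrelated with $\theta'$, hence independent of it. Its variance is $1/(v\T\Pi v)$, and
\[
v\T\Pi v\le(2\ell+1)\,4\ell\delta^{-2}+(2\ell+2)\,2nw\le C\ell^2\delta^{-2}.
\]
So $\var(t/h)\ge c\ell^2$. Given $\theta'$, the law of the responses depends on $t$ only through $t/h$ modulo $2\pi$. Changing the sign of the run has the same effect as adding $\pi$ to $t/h$. By the Fourier series of the wrapped normal density, the total variation distance between the law of $t/h$ modulo $2\pi$ and the uniform law is at most
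\[
\sum_{r\ge1}\exp\{-r^2\var(t/h)/2\}\le C\exp(-c\ell^2).
\]
The uniform law is invariant under adding $\pi$. So one change of sign moves the law of the responses by at most $C\exp(-c\ell^2)$. There are at most $M$ runs, and $M\exp(-c\ell^2)\to0$. This proves the bound for the second term of $r_n$.

\subsection{The exponent $\kappa_2$}

If $\zeta\ge1/2$, then $\kappa_2>\kappa_0$ and there is nothing to prove. So assume that $\zeta<1/2$, which implies $\beta<1/2$.

\medskip\noindent
{\it Step 1. The priors.}
Let $M=\lceil n^{2/(2\zeta+1)}\rceil$ and $w=1/M$. Let $\Theta_0,\dots,\Theta_M$ be independent uniform angles. As $u$ crosses $[jw,(j+1)w]$, let $\Theta(u)$ turn anticlockwise from $\Theta_j$ to $\Theta_{j+1}$, at constant speed and by less than a full turn. Put $G(u)=\cos\Theta(u)$. Then $|G|\le1$, $G$ has Lipschitz constant at most $2\pi/w$, and its restrictions to sets at mutual distances of at least $2w$ are independent. By rotation invariance, every $G(u)$ has the law of $\cos\Theta_0$, which is symmetric with variance $1/2$.

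For a small constant $\epsilon>0$, put $\delta_1=\epsilon w^\beta$, $\delta_2=\epsilon w^\gamma$ and $\Delta=\delta_1(\delta_1+\delta_2)$. Then $\epsilon^2w^\zeta\le\Delta\le2\epsilon^2w^\zeta$ and $w^\zeta\asymp n^{-\kappa_2}$. Let $Z_1$, $Z_2$ and $W$ be independent, with $Z_1$ and $Z_2$ standard normal and $W$ distributed as $\cos\Theta_0$. Under hypothesis $k\in\{0,1\}$, put
\[
\varphi=\frac{e^{k\delta_1G}}{C_\varphi},\qquad\psi=\frac{e^{-\delta_2G}}{C_\psi},\qquad
X=C_\varphi x_0e^{Z_1+(1-k)\delta_1W},\qquad Y=C_\psi e^{Z_1+Z_2-\delta_2W},
\]
where $C_\varphi$ and $C_\psi$ normalise the distortions to have mean one. These distortions satisfy (A3) and (A4), and lie in $[1/2,2]$ for small $\epsilon$. The law of $(\log X,\log Y)$ is a mixture of bounded translates of a fixed nondegenerate normal law, so (A1) and (A2) hold for large $L$.

\medskip\noindent
{\it Step 2. Separation.}
Let $\Lambda(t)=E\cosh(tW)\ge1$. By the finite range of dependence of $G$,
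\[
C_\varphi=\Lambda(k\delta_1)+O_P(\delta_1w^{1/2}),\qquad C_\psi=\Lambda(\delta_2)+O_P(\delta_2w^{1/2}).
\]
Both errors are $o_P(\Delta)$, since $w^{1/2}=o(\delta_1)$. Under $k=1$,
\[
m(x_0)=e^{1/2}\Lambda(\delta_2)C_\psi/C_\varphi\le e^{1/2}\Lambda(\delta_2)^2+o_P(\Delta).
\]
Under $k=0$ we have $C_\varphi=1$. Conditioning on $X=x_0$ sets $Z_1=-\delta_1W$ and reweights the law of $W$ by the even factor $\exp(-\delta_1^2W^2/2)=1+O(\delta_1^2)$. This changes $E\cosh\{(\delta_1+\delta_2)W\}-1$ by $O\{\delta_1^2(\delta_1+\delta_2)^2\}=o(\Delta)$. Therefore
\[
m(x_0)=e^{1/2}\Lambda(\delta_2)\Lambda(\delta_1+\delta_2)+o_P(\Delta).
\]
The power series of $\Lambda$ has nonnegative coefficients, so
\[
\Lambda(\delta_1+\delta_2)-\Lambda(\delta_2)\ge\{(\delta_1+\delta_2)^2-\delta_2^2\}/4\ge\Delta/4.
\]
The two priors are thus separated with $g_n=\Delta/10$.

\medskip\noindent
{\it Step 3. Total variation.}
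Besides the $U_i$, the data are
\begin{align*}
\log(\tilde X_i/x_0)&=Z_{1i}+\delta_1\{kG(U_i)+(1-k)W_i\},\\
\log\tilde Y_i&=Z_{1i}+Z_{2i}-\delta_2\{G(U_i)+W_i\}.
\end{align*}
Condition on the $U_i$, and join $i$ to $i'$ when $|U_i-U_{i'}|<2w$. The connected components are independent under both hypotheses. A component with one observation has the same law under both, as we see by exchanging $G(U_i)$ and $W_i$. The expected number of other components is at most $2n^2w$. A component with more than $r$ points has $r+1$ points in an interval of length $2rw$, and the probability of this is $O(n^{r+1}w^r)$. Since $w\le n^{-1-\eta}$, we can fix $r$ so that this probability tends to zero.

Consider a component with at most $r$ points. Let $p_k(z;\delta_1,\delta_2)$ be the density of its data, and let $g(z)$ be the normal density obtained when $\delta_1=\delta_2=0$. Each $p_k$ is a mixture of bounded translates of $g$. So for $(\delta_1,\delta_2)\in[0,1]^2$ we have $p_0\ge ce^{-C|z|}g$, and the second derivatives of $D=p_1-p_0$ in $(\delta_1,\delta_2)$ are bounded by $Ce^{C|z|}g$. Furthermore, $D=0$ whenever $\delta_1=0$. Also $\partial D/\partial\delta_1=0$ at $(0,0)$, because $G(U_i)$ and $W_i$ have mean zero. Hence
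\[
|D|\le\int_0^{\delta_1}(t+\delta_2)\,Ce^{C|z|}g\,dt\le C\Delta e^{C|z|}g,
\qquad\int D^2/p_0\le C\Delta^2,
\]
where $C$ does not depend on $\epsilon$.

The Kullback--Leibler divergence is at most this $\chi^2$ divergence, and it adds over components. By Pinsker's and Jensen's inequalities, the total variation distance between the two laws of the data is at most
\[
C(n^2w\Delta^2)^{1/2}+o(1)\le C\epsilon^2+o(1).
\]
For small $\epsilon$ this is below $1/2$. This proves the bound for the third term of $r_n$, and with it the theorem. \qed

\end{document}
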